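\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ex}{ex}

\title{A Short Analysis of the $k$-Opt and Lin-Kernighan Algorithm for the Metric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhong proved that, for fixed $k$, the $k$-Opt algorithm and a parameterized Lin-Kernighan algorithm have approximation ratio $O(\sqrt[k]{n})$ for the \textsc{Metric TSP}. More generally, the ratio is $O(n^{1-1/\gamma})$ whenever graphs with $n$ vertices and girth at least $2k$ have $O(n^\gamma)$ edges. We give a short, self-contained proof of the general statement for both algorithms. The main part of the original proof builds an improving move in several stages. We obtain such a move at once from a minimal set of edges, by an argument that does not involve distances.
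\end{abstract}

{\small\textbf{keywords:} traveling salesman problem; $k$-Opt algorithm; Lin-Kernighan algorithm; approximation ratio; girth}

\section{Introduction}
In the \textsc{Metric TSP} we look for a shortest tour through $n$ vertices whose distances obey the triangle inequality. A common way to find good tours is local search. The $k$-Opt algorithm keeps exchanging up to $k$ edges of the current tour until no such exchange shortens it. The algorithm of Lin and Kernighan \cite{LK} restricts its search to exchanges in which the old and the new edges alternate along a closed walk.

Chandra, Karloff and Tovey \cite{CKT} bounded the approximation ratio of 2-Opt by $4\sqrt n$, and they obtained lower bounds for every $k$ from graphs of high girth. The exact ratio of 2-Opt is $\sqrt{n/2}$, as shown by Hougardy, Zaiser and Zhong \cite{HZZ}. For $k\ge3$, Zhong \cite{Zhong} proved that girth also governs the upper bound, for $k$-Opt as well as for Lin-Kernighan. Much smaller ratios hold for Euclidean instances \cite{BHZ} and for the \textsc{(1,2)-TSP} \cite{Zhong12}. For general metrics and $k\geq 3$ we know of no proof of the upper bound other than Zhong's.

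\medskip
\noindent\textbf{New results.}
We give a simpler proof of the main theorem of \cite{Zhong}. Let $\ex(x,2k)$ denote the maximum number of edges of a graph that has at most $x$ vertices and no cycle with fewer than $2k$ edges. Throughout, $k\ge2$ is fixed.

\begin{theorem}[Theorems 1.1 and 1.7 in \cite{Zhong}]\label{main}
If $\ex(x,2k)=O(x^\gamma)$ for some $\gamma>1$, then the $k$-Opt and the $k$-Lin-Kernighan algorithm have approximation ratio $O(n^{1-1/\gamma})$ for the \textsc{Metric TSP}.
\end{theorem}

The Moore bound (Theorem~\ref{moore}) allows $\gamma=\frac{k}{k-1}$, which gives:

\begin{corollary}\label{root}
Both algorithms have approximation ratio $O(\sqrt[k]{n})$ for the \textsc{Metric TSP}.
\end{corollary}

We keep the reduction of \cite{Zhong}: group the tour edges by length, group the vertices along an optimal tour, and show that a short cycle in the resulting graph yields an improving move. The difficulty lies in the last step. In \cite[Section 4.2]{Zhong} the tour is first broken into subtours. These are reconnected by doubled edges, and the resulting multigraph is shortcut under a transversality invariant. A sequence of ``ambivalent'' 2-moves then reduces the number of exchanged edges while a bound on the cost is maintained. For Lin-Kernighan, two further arguments check that the exchanged edges form a single alternating cycle after each stage.

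We replace this construction by Lemma~\ref{shortcut}. The idea is to consider only the shortcuts of one fixed cycle, and to choose a minimal one for which the number of exchanged edges minus the number of subtours is still large. Minimality forces both connectivity and the correct number of exchanged edges. The move is an alternating cycle by definition, and its cost is estimated only once. We also avoid the random coloring of \cite{Zhong} and shorten the final summation.

Two observations in the proof of Lemma~\ref{shortcut} are taken from \cite{Zhong}. One is the initial bound on the number of subtours. The other is that oppositely traversed paths admit a 2-move, a fact also familiar from sorting signed permutations by reversals \cite{HP}. The merging of two subtours by a 2-exchange is standard.

For completeness we also include the matching lower bound. Here the argument is that of \cite{CKT,Zhong}, and we claim no novelty.

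\begin{theorem}[Theorem 1.2 in \cite{Zhong}]\label{lower}
If $\ex(x,2k)=\Omega(x^\gamma)$ for some $\gamma>1$, then $k$-Opt has approximation ratio $\Omega(n^{1-1/\gamma})$ for the \textsc{Metric TSP}.
\end{theorem}

\noindent\textbf{Outline of the paper.}
After the preliminaries, Section~\ref{sec outline} explains the plan of the proof. Section~\ref{sec lower} contains the lower bound. Section~\ref{sec upper} proves Theorem~\ref{main} and can be read directly after the preliminaries. Section~\ref{sec compare} recovers the result of \cite{Zhong} that the two bounds agree up to a factor $O(\log n)$, whatever the growth of $\ex$ is.

\subsection{Preliminaries}
\subsubsection{TSP}
An instance $(K_n,c)$, $n\ge 3$, assigns non-negative lengths satisfying the triangle inequality to the edges of the complete graph. We write $c(X)$ for the total length of an edge set $X$. A \emph{tour} is a Hamiltonian cycle. Once a tour is oriented, each of its edges $(u,v)$ has a \emph{tail} $u$ and a \emph{head} $v$. The \emph{approximation ratio} of an algorithm is the supremum of $c(T)/c(T^*)$ over all instances with $n$ vertices and all possible outputs $T$, where $T^*$ is a shortest tour. If $c(T^*)=0$, all tours have length 0, and we disregard this case.

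\subsubsection{$k$-Opt Algorithm}
A \emph{$k$-move} turns a tour into another tour by exchanging at most $k$ edges. A tour is \emph{$k$-optimal} if no $k$-move shortens it. Since the initial tour is arbitrary, the possible outputs of $k$-Opt are exactly the $k$-optimal tours.

We use the usual 2-move: if $(a,x)$ and $(b,y)$ are distinct edges of an oriented tour, then replacing them by $\{a,b\}$ and $\{x,y\}$ gives a tour, in which the path from $x$ to $b$ is reversed.

\subsubsection{Lin-Kernighan Algorithm}
A walk $(x_0,x_1,\dots)$ is \emph{alternating} for a tour $T$ if $\{x_i,x_{i+1}\}$ lies in $T$ exactly for even $i$. Its \emph{gain} is the length of its tour edges minus the length of its other edges. A closed alternating walk of even length is \emph{improving} if exchanging its tour edges for its other edges gives a shorter tour. It is an \emph{alternating cycle} if it repeats no vertex.

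As in \cite{Zhong}, we consider the algorithm of \cite[Section 21.3]{KV} with parameters $p_1$ and $p_2$. It grows alternating walks by depth-first search and stops when a whole search finds no improvement. Such an unsuccessful search proceeds as follows.
\begin{itemize}
\item An unused non-tour edge that does not lead to $x_0$ may be appended if the gain stays positive.
\item An unused tour edge $\{x_i,x_{i+1}\}$ may be appended if $i\le p_2$, or if closing the walk with a new non-tour edge $\{x_{i+1},x_0\}$ yields a tour.
\item After each tour edge, the search tests whether closing the walk is improving.
\item All permitted choices of $x_0,\dots,x_{p_1}$ are tried.
\end{itemize}
The \emph{$k$-Lin-Kernighan algorithm} has $p_1=2k-1$ and $p_2=2k-4$. The original algorithm is the case $k=3$. The following consequence of the gain criterion of \cite{LK} is all that the upper bound needs from either algorithm.

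\begin{lemma}\label{local}
An output $T$ of the $k$-Opt or $k$-Lin-Kernighan algorithm has no improving alternating cycle with at most $k$ tour edges.
\end{lemma}

\begin{proof}
For $k$-Opt such a cycle would be a $k$-move that shortens $T$. For Lin-Kernighan, let $(x_0,\dots,x_{2r-1},x_0)$ be such a cycle. Take the largest $s<r$ that minimizes the gain of $(x_0,\dots,x_{2s})$, and renumber the cycle to start at $x_{2s}$. As the total gain is positive, all non-empty initial parts of even length now have positive gain. So the non-tour edges may be appended. A tour edge $\{x_i,x_{i+1}\}$ with $i>p_2$ has $i=2k-2$. It is thus the last tour edge, and closing the walk after it yields a tour. Since $2r-1\le p_1$, the final search would have found the cycle.
\end{proof}

\subsubsection{Girth and Ex}
The \emph{girth} of a multigraph is the least number of edges of a cycle in it, where two parallel edges count as a cycle. The next result is needed only to pass from Theorem~\ref{main} to Corollary~\ref{root}.

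\begin{theorem}[Moore bound, see \cite{AHL}]\label{moore}
We have $\ex(x,2k)=O(x^{1+1/(k-1)})$.
\end{theorem}

The Erd\H{o}s girth conjecture \cite{Erdos} asserts that this order of growth is attained. It is known to hold for $k=3,4,6$ \cite{Brown,Benson}.

\section{Outline of the Analysis}\label{sec outline}
Scale the optimal tour to length 1 and consider the edges of the output $T$ whose length is close to $L$. Cut the optimal tour into $O(1/L)$ arcs, each much shorter than $L$. Every edge under consideration leads from one arc to another, and this defines a bipartite graph with the tails on one side and the heads on the other.

A cycle of length $2h$ in this graph gives $2h$ edges of $T$ that are joined cyclically by very short edges, alternately head to head and tail to tail. Suppose we remove only $r$ of the $2h$ edges from $T$ and insert the edges that shortcut the rest of this cycle. We save about $rL$ and pay at most about $(2h-r)L$. So $r=h+1$ is enough for an improvement, and it is permitted when $h<k$.

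The only question is whether the $h+1$ edges can be chosen so that the result is connected. Lemma~\ref{shortcut} shows that they can. Hence the bipartite graph has girth at least $2k$, so $T$ has few edges of length about $L$. Summing over $L$ gives the theorem.

\section{Lower Bound for Metric TSP}\label{sec lower}
Let $N=N(n)$ be the least number of vertices of a graph with $n$ edges and girth at least $2k$. If $\ex(x,2k)=\Omega(x^\gamma)$, then $N=O(n^{1/\gamma})$. Thus Theorem~\ref{lower} follows from the next lemma.

\begin{lemma}\label{lower general}
The approximation ratio of $k$-Opt is at least $\frac{n}{4N}$.
\end{lemma}

\begin{proof}
We may assume $n>2N$. Take a graph as in the definition of $N$ and remove cycles until a forest is left. The removed edges number more than $n-N>n/2$ and form a graph with even degrees. This graph has a component $G$ with $m\le n$ edges and $m/|V(G)|\ge n/(2N)$.

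Let $(v_1,\dots,v_m,v_1)$ be an Euler tour of $G$ and put $v_i:=v_m$ for $m<i\le n$. On the vertex set $\{1,\dots,n\}$ let $c(\{i,j\})$ be the distance of $v_i$ and $v_j$ in $G$. The tour $T=(1,\dots,n,1)$ has length $m$, and doubling a spanning tree of $G$ gives a tour of length at most $2|V(G)|$. It remains to show that $T$ is $k$-optimal.

Suppose a $k$-move deletes $X$ and adds $Y$, where $c(Y)<c(X)\le k$. Replace every edge of $X\cup Y$ by a corresponding shortest path in $G$. We get a multiset of fewer than $2k$ edges of $G$ in which all degrees are even. The set $X$ contributes $c(X)$ distinct edges and $Y$ contributes fewer, so some edge occurs exactly once. The edges of odd multiplicity therefore form a non-empty graph with even degrees. It contains a cycle with fewer than $2k$ edges, a contradiction.
\end{proof}

\section{Upper Bound for Metric TSP}\label{sec upper}

\subsection{Shortcutting a Cycle}
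This subsection does not use the edge lengths. Let $T$ be an oriented tour and let $e_1,\dots,e_{2h}$, $h\ge1$, be pairwise vertex-disjoint edges of $T$, numbered in any order. Indices are read modulo $2h$. Write
\[
e_i=(a_i,b_i)\ \text{ for odd } i,\qquad e_i=(b_i,a_i)\ \text{ for even } i.
\]
Then $b_i$ and $a_{i+1}$ are both heads or both tails, for every $i$.

\begin{definition}
For a non-empty set $R=\{i_1<\dots<i_r\}\subseteq\{1,\dots,2h\}$, let $T_R$ be the multigraph obtained from $T$ by deleting the edges $e_i$, $i\in R$, and adding the \emph{links}
\[
\{b_{i_1},a_{i_2}\},\ \{b_{i_2},a_{i_3}\},\ \dots,\ \{b_{i_r},a_{i_1}\}.
\]
Every vertex has degree 2 in $T_R$. Let $\kappa(R)$ be the number of cycles of $T_R$. The $r$ paths that remain of $T$ are called \emph{segments}. Each segment runs from the head of one deleted edge to the tail of the next deleted edge on $T$.
\end{definition}

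Let $|R|\ge2$ and $i\in R$, and let $\{a_i,x\}$ and $\{b_i,y\}$ be the two links that touch $e_i$. By definition,
\begin{equation}\label{exchange}
T_{R\setminus\{i\}}=T_R-\{a_i,x\}-\{b_i,y\}+\{a_i,b_i\}+\{x,y\}.
\end{equation}

\begin{lemma}\label{shortcut}
There is a set $R$ with $|R|=h+1$ such that $T_R$ is a tour.
\end{lemma}

\begin{proof}
For $R=\{1,\dots,2h\}$ no link joins a head to a tail. So every cycle of $T_R$ contains at least two of the $2h$ segments, and $\kappa(R)\le h$. We can therefore choose an inclusion-minimal non-empty set $R$ with
\begin{equation}\label{potential}
|R|-\kappa(R)\ge h.
\end{equation}
In particular $|R|\ge h+1\ge 2$.

Suppose that $\kappa(R)\ge2$. Since $T$ is connected, some $e_i$ with $i\in R$ joins two different cycles of $T_R$. The exchange \eqref{exchange} merges these cycles. Thus $R\setminus\{i\}$ also satisfies \eqref{potential}, contrary to minimality. Hence $T_R$ is a tour.

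Orient $T_R$, and call a segment \emph{forward} if $T_R$ traverses it in the same direction as $T$, and \emph{backward} otherwise. As $|R|>h$, the set $R$ contains two cyclically consecutive indices. So some link joins two heads or two tails, and of the two segments at this link one is forward and one is backward. Going around $T$, we therefore find an edge $e_i$, $i\in R$, that leads from a forward segment to a backward segment. In the orientation of $T_R$ both of these segments end at $e_i$, so the two links in \eqref{exchange} are oriented $(a_i,x)$ and $(b_i,y)$. Thus \eqref{exchange} is a 2-move and $\kappa(R\setminus\{i\})=1$. By minimality $(|R|-1)-1<h$, and so $|R|=h+1$.
\end{proof}

\subsection{The Number of Edges of Similar Length}
From now on let $T$ be an oriented output of the $k$-Opt or $k$-Lin-Kernighan algorithm, and scale the instance so that an optimal tour has length 1. An edge $e$ is \emph{$L$-long} if $\frac{k-1}{k}L<c(e)\le L$.

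\begin{lemma}\label{count}
For $0<L\le1$, the tour $T$ has at most $3\ex(5k/L,2k)$ edges that are $L$-long.
\end{lemma}

\begin{proof}
The edges of $T$ can be split into three matchings. So it suffices to show that $|M|\le\ex(5k/L,2k)$ for every matching $M\subseteq T$ of $L$-long edges.

Regard the optimal tour as a circle of circumference 1 and cut it into $\lceil 2k/L\rceil$ half-open arcs of equal length. Two vertices on the same arc have distance at most $\frac{L}{2k}$. Define a bipartite multigraph $H$ with a left and a right copy of every arc. Each $(u,v)\in M$ gives an edge of $H$ between the left copy of the arc of $u$ and the right copy of the arc of $v$. Then $H$ has $|M|$ edges and $2\lceil 2k/L\rceil\le5k/L$ vertices, so we need only show that its girth is at least $2k$.

Suppose $H$ has a cycle of length $2h$ with $1\le h<k$. Let $e_1,\dots,e_{2h}\in M$ be its edges in cyclic order, where $e_1$ and $e_2$ meet on the right side. In the notation of the previous subsection, $b_i$ and $a_{i+1}$ lie on the same arc for all $i$. Choose $R$ by Lemma~\ref{shortcut}.

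The links of $T_R$ shortcut the paths that remain of the cycle
\[
(a_1,b_1,a_2,b_2,\dots,a_{2h},b_{2h},a_1)
\]
when the edges $e_i$, $i\in R$, are deleted. These paths consist of the $h-1$ edges $e_i$ with $i\notin R$ and the $2h$ edges $\{b_i,a_{i+1}\}$. By the triangle inequality and $h<k$,
\[
c(\text{links})\le (h-1)L+2h\cdot\frac{L}{2k}<hL\le(h+1)\frac{k-1}{k}L<\sum_{i\in R}c(e_i).
\]
So the tour $T_R$ is shorter than $T$. No link is a deleted edge, because the $e_i$ are disjoint, and no link is another edge of $T$, because $T_R$ is a tour. Hence the deleted edges and the links form an improving alternating cycle with $h+1\le k$ tour edges. This contradicts Lemma~\ref{local}.
\end{proof}

\subsection{Bound on the Length of $T$}
Fix $\tau>0$ and put $L_l:=\tau\left(\frac{k}{k-1}\right)^l$. The edges of $T$ of length at most $\tau$ contribute at most $n\tau$ to $c(T)$. Every other edge $e$ is $L_l$-long for some $l\ge1$. Here $L_l<2c(e)\le1$, since no distance exceeds half the length of the optimal tour. Lemma~\ref{count} gives
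\begin{equation}\label{sum}
c(T)\le n\tau+\sum_{l\ge1:\;L_l\le1}3L_l\ex(5k/L_l,2k).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\ex(x,2k)\le dx^\gamma$ for all $x\ge1$, and take $\tau:=n^{-1/\gamma}$. Then $n\tau=\tau^{1-\gamma}=n^{1-1/\gamma}$, and \eqref{sum} yields
\[
c(T)\le n^{1-1/\gamma}\left(1+3d(5k)^\gamma\sum_{l\ge1}\left(\frac{k-1}{k}\right)^{(\gamma-1)l}\right).
\]
The geometric series converges because $\gamma>1$.
\end{proof}

\section{Comparing the Lower and Upper Bound}\label{sec compare}
By Corollary~\ref{root} and Theorem~\ref{lower}, the ratio of $k$-Opt is $\Theta(\sqrt[k]{n})$ whenever the girth conjecture holds for $k$, in particular for $k=3,4,6$. Without any assumption, \eqref{sum} is tight up to a logarithmic factor. Let $N$ be as in Section~\ref{sec lower}.

\begin{theorem}[cf.\ Theorem 1.6 in \cite{Zhong}]
The approximation ratio of $k$-Opt for the \textsc{Metric TSP} is $\Omega\left(\frac nN\right)$ and $O\left(\frac nN\log n\right)$.
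\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lower general}. For $1\le x\le N-1$, take $\lfloor (N-1)/x\rfloor$ disjoint copies of a graph attaining $\ex(x,2k)$. Their union has fewer than $N$ vertices and hence fewer than $n$ edges. Thus $\ex(x,2k)\le 2nx/(N-1)$. With $\tau:=5k/(N-1)$, every term on the right of \eqref{sum} is at most $30kn/(N-1)$. Since $N\le n+1$, there are $O(\log n)$ terms.
\end{proof}

\end{document}
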